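# A short proof that quasi-isomorphic crossed modules have the same hypercohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borovoi proved that a quasi-isomorphism of crossed modules with an action of a profinite group induces bijections on hypercohomology in degrees $-1$, $0$ and $1$. We give a short proof from the definitions, in which one elementary lemma on orbits handles degrees $0$ and $1$ together. The proof uses no exact sequence, obstruction class, torsor or auxiliary crossed module.

## 1. Introduction

We prove the following theorem. The definitions are recalled in Section 2.

**Theorem.** *Let $\Gamma$ be a topological group, and let*
$$\varepsilon\colon (F\xrightarrow{\alpha}G)\longrightarrow(F'\xrightarrow{\alpha'}G')$$
*be a morphism of discrete crossed modules with continuous $\Gamma$-action. Suppose that $\varepsilon$ is a quasi-isomorphism, that is, it induces isomorphisms $\ker\alpha\to\ker\alpha'$ and $\operatorname{coker}\alpha\to\operatorname{coker}\alpha'$. Then*
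$$\varepsilon_*\colon \mathbf H^i(\Gamma,F\to G)\longrightarrow \mathbf H^i(\Gamma,F'\to G')$$
*is bijective for $i=-1,0,1$.*

For profinite $\Gamma$ this is the main theorem of Borovoi's paper [Bo, Theorem 3.3]. It underlies his construction of the abelianization maps in the Galois cohomology of reductive groups.

### Known proofs

1. **Borovoi** [Bo] constructs a hypercohomology exact sequence and extends it by an obstruction class in a twisted group $H^3(\Gamma,\ker\alpha)$. He describes fibres by twisting and concludes by a diagram chase.

2. **Deligne** observed that the theorem follows from Breen's description [Br, 6.2] of $\mathbf H^1$ by torsors under the monoidal category attached to a crossed module. See [Bo, Introduction, Remark (3)]. In this approach the work lies in establishing that description.

3. **Noohi** [No, Proposition 5.6] gave the simplest earlier proof that I know, written for abstract $\Gamma$. He constructs a third crossed module $F\times F'\to G\ltimes F'$, with a twisted boundary map and action, and morphisms from it to both given crossed modules. One must check the crossed-module axioms, check that both maps are equivariant quasi-isomorphisms surjective in degree $0$, and relate them to $\varepsilon$. This reduces the theorem to the case where $G\to G'$ is surjective. In that case he treats degree $1$ by lifting cocycles, lifting equivalences, and connecting any two lifts of a cocycle. Degree $0$ has a separate argument, using a further crossed module $F\to Z^0$.

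Labesse [La] develops a related theory for crossed sets. I have not compared the argument below with that text.

### What is new

The contribution is the proof. It works with $\varepsilon$ as given, with no reduction to a surjective case.

The idea is to divide the $1$-cocycles at first only by $\operatorname{Maps}(\Gamma,F)$. Degree $1$ then has the same form as degree $0$, with $F\to G$ replaced by $\operatorname{Maps}(\Gamma,F)\to\operatorname{Maps}(\Gamma,G)$. A single lemma on group actions gives injectivity and surjectivity in both degrees. The remaining action of $G$ factors through $\operatorname{coker}\alpha$, which is the same on both sides.

Compared with Noohi's proof, this removes the auxiliary crossed module, its two morphisms, all the verifications attached to them, and the separate argument in degree $0$. They are replaced by the orbit lemma and one short identity (Step 4). The proof also gives an explicit inverse to $\varepsilon_*$, and shows that Dedecker's finer "thick" cohomology set is invariant too.

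Several ingredients have precedents, and all are proved here.

- The fibre-product description of a quasi-isomorphism in Step 1 is standard; see [No, Lemma 5.4].
- The description of cocycles in Step 2 appears, in the surjective case, in Noohi's proof.
- The thick set is due to Dedecker [De]; see [Bo16, §1].
- The identity in Step 4 appears for $F\to\operatorname{Inn}F$ in [Bo16, §2 and Appendix B], where it is modelled on an argument of Springer.
- The orbit lemma is an elementary form of the familiar fact that an equivalence of groupoids remains one after pullback along a covering.

## 2. Definitions

These are the definitions of [Bo, 1.2, 2.1, 2.7], written with left actions.

A *crossed module* is a group homomorphism $\alpha\colon F\to G$ with an action of $G$ on $F$ by automorphisms such that
$$\alpha({}^{g}f)=g\,\alpha(f)\,g^{-1},\qquad {}^{\alpha(f)}x=fxf^{-1}\qquad(f,x\in F,\ g\in G).$$
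A *$\Gamma$-action* consists of actions by automorphisms on $F$ and $G$ that respect $\alpha$ and the action of $G$ on $F$. It is *continuous* if all stabilizers are open. The semidirect product $G\rtimes\Gamma$ then acts on $F$, and
$$\alpha({}^{p}f)=p\,\alpha(f)\,p^{-1}\qquad(p\in G\rtimes\Gamma).$$

A *morphism* is a pair of homomorphisms $F\to F'$ and $G\to G'$, both written $\varepsilon$, that respect all this structure. We write $\operatorname{Maps}(\Gamma,-)$ for the group of continuous (that is, locally constant) maps under pointwise multiplication. Primes mark objects attached to $F'\to G'$.

**Degree $-1$.** Put $\mathbf H^{-1}=(\ker\alpha)^\Gamma$.

**Degree $0$.** Let $Z^0$ be the set of pairs $(\varphi,g)\in\operatorname{Maps}(\Gamma,F)\times G$ such that
$$\alpha(\varphi_\sigma)=g\cdot{}^{\sigma}g^{-1},\tag{0a}$$
$$\varphi_{\sigma\tau}=\varphi_\sigma\cdot{}^{\sigma}\varphi_\tau.\tag{0b}$$
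The group $F$ acts on $Z^0$ by
$$f\cdot(\varphi,g)=\big(f\,\varphi_\sigma\,{}^{\sigma}f^{-1},\ \alpha(f)g\big),$$
and $\mathbf H^0=F\backslash Z^0$.

**Degree $1$.** For $\psi\in\operatorname{Maps}(\Gamma,G)$, write $p_\sigma=\psi_\sigma\,\sigma\in G\rtimes\Gamma$. Let $Z^1$ be the set of pairs $(h,\psi)$, with $h\colon\Gamma\times\Gamma\to F$ continuous, such that
$$\alpha(h_{\sigma,\tau})=p_{\sigma\tau}(p_\sigma p_\tau)^{-1},\tag{1a}$$
$$h_{\sigma,\tau\upsilon}\cdot{}^{p_\sigma}h_{\tau,\upsilon}=h_{\sigma\tau,\upsilon}\cdot h_{\sigma,\tau}.\tag{1b}$$
The right side of (1a) is the element $\psi_{\sigma\tau}(\psi_\sigma\,{}^{\sigma}\psi_\tau)^{-1}$ of $G$. Elements $a\in\operatorname{Maps}(\Gamma,F)$ and $g\in G$ act on $z=(h,\psi)$ by
$$a\cdot z=\Big(a_{\sigma\tau}\,h_{\sigma,\tau}\,(a_\sigma\,{}^{p_\sigma}a_\tau)^{-1},\ \ \alpha(a_\sigma)\psi_\sigma\Big),
\qquad
{}^{g}z=\big({}^{g}h_{\sigma,\tau},\ g\,\psi_\sigma\,{}^{\sigma}g^{-1}\big).$$
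Thus $a$ replaces $p_\sigma$ by $\alpha(a_\sigma)p_\sigma$, and $g$ replaces it by $gp_\sigma g^{-1}$.

The set $\mathbf H^1$ is the quotient of $Z^1$ by both actions. Indeed, Borovoi's $z*(a,g)$ is ${}^{g^{-1}}(a\cdot z)$. Since ${}^{g}(a\cdot z)={}^{g}a\cdot{}^{g}z$, we can form the quotient in two stages:
$$T=\operatorname{Maps}(\Gamma,F)\backslash Z^1,\qquad \mathbf H^1=G\backslash T.$$
The set $T$ is Dedecker's thick cohomology set.

The statement of the theorem presupposes that these formulas define actions. For completeness, this is checked in the Appendix.

## 3. The proof

Consider two conditions on a commutative square of groups
$$\begin{array}{ccc}F&\xrightarrow{\ \varepsilon\ }&F'\\ {\scriptstyle\alpha}\big\downarrow&&\big\downarrow{\scriptstyle\alpha'}\\ G&\xrightarrow{\ \varepsilon\ }&G'.\end{array}$$

**(A)** $G'=\alpha'(F')\,\varepsilon(G)$.

**(B)** Whenever $\alpha'(f')=\varepsilon(g)$, there is a unique $f\in F$ with $\varepsilon(f)=f'$ and $\alpha(f)=g$.

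**Orbit lemma.** *Assume (A) and (B). Let $X$ be an $F$-set and $X'$ an $F'$-set. Let $\pi\colon X\to G$, $\pi'\colon X'\to G'$ and $e\colon X\to X'$ satisfy*
$$\pi(fx)=\alpha(f)\pi(x),\qquad \pi'(f'x')=\alpha'(f')\pi'(x'),\qquad e(fx)=\varepsilon(f)e(x).$$
*Suppose that, for every $g\in G$, the map $e$ takes the fibre of $\pi$ over $g$ bijectively onto the fibre of $\pi'$ over $\varepsilon(g)$. Then $F\backslash X\to F'\backslash X'$ is bijective.*

*Proof.* By (A), every orbit in $X'$ contains a point lying over $\varepsilon(G)$. Such a point is in the image of $e$. This gives surjectivity.

If $e(y)=f'e(x)$, then applying $\pi'$ gives $\alpha'(f')=\varepsilon\big(\pi(y)\pi(x)^{-1}\big)$. By (B) there is $f$ with $\varepsilon(f)=f'$ and $\alpha(f)=\pi(y)\pi(x)^{-1}$. Then $y$ and $fx$ have the same images under $\pi$ and under $e$, so $y=fx$. ∎

**Proof of the Theorem.** Degree $-1$ is immediate, because $\ker\alpha\to\ker\alpha'$ is a $\Gamma$-equivariant isomorphism.

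**Step 1. A quasi-isomorphism satisfies (A) and (B).**

Condition (A) is surjectivity on cokernels. For (B), let $\alpha'(f')=\varepsilon(g)$. Injectivity on cokernels gives $g=\alpha(f_0)$ for some $f_0$. The preimages of $g$ are then the elements $kf_0$ with $k\in\ker\alpha$. The condition $\varepsilon(kf_0)=f'$ reads $\varepsilon(k)=f'\varepsilon(f_0)^{-1}$. The right side lies in $\ker\alpha'$, so there is exactly one solution $k$.

**Step 2. A cocycle lifts uniquely once its second component is lifted.**

Let $g\in G$ and $(\varphi',\varepsilon g)\in Z'^0$. By (B), there is exactly one function $\varphi$ that satisfies $\varepsilon\varphi=\varphi'$ and (0a). Likewise, let $\psi\in\operatorname{Maps}(\Gamma,G)$ and $(h',\varepsilon\psi)\in Z'^1$. By (B), there is exactly one function $h$ that satisfies $\varepsilon h=h'$ and (1a). Both functions are locally constant, since their values are determined by their locally constant images under $\varepsilon$ and $\alpha$.

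By the uniqueness in (B), it suffices to check (0b) and (1b) after applying $\varepsilon$ and after applying $\alpha$. After applying $\varepsilon$, they hold by hypothesis. After applying $\alpha$, they telescope. Both sides of (0b) become $g\cdot{}^{\sigma\tau}g^{-1}$, and both sides of (1b) become $p_{\sigma\tau\upsilon}(p_\sigma p_\tau p_\upsilon)^{-1}$.

**Step 3. The maps $\mathbf H^0\to\mathbf H'^0$ and $T\to T'$ are bijective.**

Conditions (A) and (B) remain true when $\operatorname{Maps}(\Gamma,-)$ is applied to the square. To see this, apply them pointwise, using in (A) one fixed factorization of each element of $G'$. This preserves local constancy.

Now apply the orbit lemma twice, with $e$ induced by $\varepsilon$:

| Homomorphism | $X$ | $\pi$ | Orbit set |
|---|---|---|---|
| $F\to G$ | $Z^0$ | $(\varphi,g)\mapsto g$ | $\mathbf H^0$ |
| $\operatorname{Maps}(\Gamma,F)\to\operatorname{Maps}(\Gamma,G)$ | $Z^1$ | $(h,\psi)\mapsto\psi$ | $T$ |

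The equivariance hypotheses can be read off from the definitions of the actions. The hypothesis on fibres is Step 2.

**Step 4. The subgroup $\alpha(F)$ acts trivially on $T$.**

Let $z=(h,\psi)\in Z^1$. Since $p_{\sigma\tau}=\alpha(h_{\sigma,\tau})\,p_\sigma p_\tau$, we have
$${}^{p_{\sigma\tau}}x\cdot h_{\sigma,\tau}=h_{\sigma,\tau}\cdot{}^{p_\sigma p_\tau}x\qquad(x\in F).\tag{2}$$
Given $f\in F$, put $a_\sigma=f\cdot{}^{p_\sigma}f^{-1}$, a continuous function of $\sigma$. Then
$$\alpha(a_\sigma)\,p_\sigma=\alpha(f)\,p_\sigma\,\alpha(f)^{-1},\qquad a_\sigma\,{}^{p_\sigma}a_\tau=f\cdot{}^{p_\sigma p_\tau}f^{-1}.$$
By (2),
$$a_{\sigma\tau}\,h_{\sigma,\tau}\,(a_\sigma\,{}^{p_\sigma}a_\tau)^{-1}
=f\cdot{}^{p_{\sigma\tau}}f^{-1}\cdot h_{\sigma,\tau}\cdot{}^{p_\sigma p_\tau}f\cdot f^{-1}
=f\,h_{\sigma,\tau}\,f^{-1}.$$
Hence $a\cdot z={}^{\alpha(f)}z$, as required.

**Conclusion.** By Step 4, applied to both crossed modules,
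$$\mathbf H^1=(\operatorname{coker}\alpha)\backslash T,\qquad \mathbf H'^1=(\operatorname{coker}\alpha')\backslash T'.$$
The bijection $T\to T'$ is equivariant with respect to the isomorphism $\operatorname{coker}\alpha\to\operatorname{coker}\alpha'$. It therefore induces a bijection $\mathbf H^1\to\mathbf H'^1$. ∎

## 4. The inverse map

The proof gives a formula for the inverse of $\varepsilon_*$ in degree $1$. Given $(h',\psi')\in Z'^1$, write $\psi'_\sigma=\alpha'(b_\sigma)\,\varepsilon(\psi_\sigma)$ with $b$ and $\psi$ continuous. Apply Step 2 to $b^{-1}\cdot(h',\psi')$. The preimage of the class of $(h',\psi')$ is then the class of $(h,\psi)$, where $h$ is determined by
$$\alpha(h_{\sigma,\tau})=\psi_{\sigma\tau}(\psi_\sigma\,{}^{\sigma}\psi_\tau)^{-1},\qquad
\varepsilon(h_{\sigma,\tau})=b_{\sigma\tau}^{-1}\;h'_{\sigma,\tau}\;b_\sigma\;{}^{\varepsilon(\psi_\sigma)\sigma}b_\tau .$$

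For example, take the quasi-isomorphism $(Z^{(\mathrm{sc})}\to Z)\to(G^{\mathrm{sc}}\to G)$ attached to a connected reductive group in [Bo, §4], and take $h'=1$. The centre $Z$ acts trivially on $G^{\mathrm{sc}}$, so $h_{\sigma,\tau}=b_{\sigma\tau}^{-1}\,b_\sigma\,{}^{\sigma}b_\tau$. This element is central, so it equals its conjugate $b_\sigma\,{}^{\sigma}b_\tau\,b_{\sigma\tau}^{-1}$. We recover the formula for the abelianization map in [Bo, Proposition 4.3.2].

## Appendix. The definitions make sense

These standard checks concern a single crossed module and belong to the definition of $\mathbf H^i$; compare [Bo16, Appendix A]. All the formulas preserve continuity because the $\Gamma$-actions are continuous.

**The action of $F$ on $Z^0$.** The formula is visibly an action on pairs. It preserves (0a) and (0b) because
$$\alpha(f\varphi_\sigma\,{}^{\sigma}f^{-1})=\alpha(f)g\cdot{}^{\sigma}(\alpha(f)g)^{-1},\qquad
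f\varphi_\sigma\,{}^{\sigma}f^{-1}\cdot{}^{\sigma}(f\varphi_\tau\,{}^{\tau}f^{-1})=f\varphi_{\sigma\tau}\,{}^{\sigma\tau}f^{-1}.$$

**The action of $\operatorname{Maps}(\Gamma,F)$ on $Z^1$.** Write $a\cdot(h,\psi)=(\tilde h,\tilde\psi)$. Then $\tilde p_\sigma=\alpha(a_\sigma)p_\sigma$, so ${}^{\tilde p_\sigma}x=a_\sigma\,{}^{p_\sigma}x\,a_\sigma^{-1}$ for $x\in F$.

Condition (1a) is preserved because $\alpha(a_\sigma\,{}^{p_\sigma}a_\tau)\,p_\sigma p_\tau=\tilde p_\sigma\tilde p_\tau$.

For (1b), put $w=a_\sigma\,{}^{p_\sigma}a_\tau\,{}^{p_\sigma p_\tau}a_\upsilon$. Substituting, and using (2) in the second line, we get
$$\tilde h_{\sigma,\tau\upsilon}\,{}^{\tilde p_\sigma}\tilde h_{\tau,\upsilon}=a_{\sigma\tau\upsilon}\,\big(h_{\sigma,\tau\upsilon}\,{}^{p_\sigma}h_{\tau,\upsilon}\big)\,w^{-1},$$
$$\tilde h_{\sigma\tau,\upsilon}\,\tilde h_{\sigma,\tau}=a_{\sigma\tau\upsilon}\,\big(h_{\sigma\tau,\upsilon}\,h_{\sigma,\tau}\big)\,w^{-1}.$$
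The right sides agree by (1b). Identity (2) depends only on (1a) and the crossed-module axioms, so its use here is not circular.

Finally, $b\cdot(a\cdot z)=(ba)\cdot z$ because
$$(b_\sigma\,{}^{\tilde p_\sigma}b_\tau)(a_\sigma\,{}^{p_\sigma}a_\tau)=b_\sigma a_\sigma\cdot{}^{p_\sigma}(b_\tau a_\tau).$$

**The action of $G$ on $Z^1$.** Let $g$ act on $F$ by $f\mapsto{}^{g}f$ and on $G\rtimes\Gamma$ by conjugation. These automorphisms respect $\alpha$, the action of $G\rtimes\Gamma$ on $F$, and the projection to $\Gamma$. Hence they preserve (1a) and (1b), and they satisfy ${}^{g}(a\cdot z)={}^{g}a\cdot{}^{g}z$.
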